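\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{lemma}{Lemma}
\newcommand{\vis}{\mathop{\rm vis}}
\newcommand{\dfc}{\mathop{\rm def}}
\newcommand{\col}{\mathop{\rm col}}
\newcommand{\E}{\mathop{\mathbb E}}

\begin{document}

\title{The Size of Decision Diagrams for\\ Integer Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Integer multiplication is the standard example of a function that is too large for binary decision diagrams (BDDs), but the growth rate of its representation has not been known. We show that the best variable ordering represents the outputs of an $n\times n$ multiplier with $2^{4n/3+o(n)}$ nodes. The same holds for zero-suppressed diagrams and for the chain-reduced versions of both. The bound is attained by interleaving the operands in opposite directions, and this ordering is exponentially better than the conventional ones. The matching lower bound holds for the single output bit $\lfloor 11n/9\rfloor$, under every ordering. In particular, at a given word size, the middle bit of the product is exponentially easier to represent than the hardest bit.
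\end{abstract}

\section{Introduction}

Reduced ordered binary decision diagrams (BDDs) \cite{bryant86} and zero-suppressed diagrams (ZDDs) \cite{minato} represent a Boolean function by reading its variables in a fixed order and sharing equal subfunctions. Bryant \cite{bryant17} introduced chain-reduced versions of both (CBDDs and CZDDs) and bounded the ratios between the sizes of the four types. In his experiments, each type needed about 48 million nodes for the $16\times16$ multiplier c6288. The choice of reduction rules changes the size by at most a polynomial factor, and so any exponential saving must come from the variable ordering. In this paper, we determine how much the ordering can save.

Let $x=\sum_{i<n}x_i2^i$ and $y=\sum_{j<n}y_j2^j$. For $0\le k<2n$, let $M_k$ be the bit of weight $2^k$ in $xy$. Write $D_\pi(f)$ for the number of nodes representing $f$ under ordering $\pi$, in any one of the four types.

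Bryant showed in 1986 that every ordering requires $2^{n/8}$ BDD nodes for some output \cite{bryant86}, and later that the middle bit $M_{n-1}$ alone requires exponential size \cite{bryant91}. Woelfel \cite{woelfel} improved the lower bound, and Amano and Maruoka \cite{amano} gave upper bounds:
\begin{align}
\Omega(2^{n/2})\;\le\;\min_\pi D_\pi(M_{n-1})&\;\le\;O(2^{6n/5}), \label{eq:middle}\\
\max_k\,\min_\pi D_\pi(M_k)&\;\le\;O(2^{3n/2}). \label{eq:old}
\end{align}
Knuth \cite{knuth} gives an account of this work. Other studies concern the most significant bit \cite{bollig,bk} and restricted operands \cite{qin}. As far as we know, the published bounds place the exponent for the full multiplier only between $1/2$ and $3/2$.

We show that the exponent is $4/3$. Define the \emph{opposed ordering} $\pi^*$ to be
\[
x_{n-1},\;y_0,\;x_{n-2},\;y_1,\;\ldots,\;x_0,\;y_{n-1}.
\]
Our main theorem is the following pair of bounds:
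\begin{align}
\sum_{k<2n}D_{\pi^*}(M_k)&\;\le\;O(n^2\,2^{4n/3}), \label{eq:upper}\\
\min_\pi D_\pi(M_{\lfloor 11n/9\rfloor})&\;\ge\;2^{4n/3-o(n)}. \label{eq:lower}
\end{align}
Thus the multiplier has size $2^{4n/3+o(n)}$, whether all outputs share one ordering or each is given its own.

We also show that the conventional orderings do not attain this exponent:
\begin{align}
\max_k D_\pi(M_k)&\ge 2^{3n/2-o(n)} &&\text{if $\pi$ reads all of one operand first,} \label{eq:sep}\\
\max_k D_\pi(M_k)&\ge 2^{8n/5-o(n)} &&\text{if $\pi$ is $x_0,y_0,x_1,y_1,\ldots$ or its reverse.} \label{eq:int}
\end{align}

The middle bit is commonly described as the hardest bit of multiplication \cite{ww}. This is true in the sense that every output is a restriction of the middle bit of a multiplier with twice the word size. At equal word sizes, Equations \ref{eq:middle} and \ref{eq:lower} show that another bit needs more nodes by a factor of at least $2^{2n/15-o(n)}$.

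The paper first reduces these bounds to counting subfunctions and derives Equation \ref{eq:upper}. It then gives conditions under which a subfunction reveals almost all of the bits that have been read, and uses them to derive Equations \ref{eq:lower}--\ref{eq:int}. It ends with some open questions.

\section{Cuts and Widths}

A \emph{cut} divides an ordering into a prefix of \emph{read} bits and a suffix of \emph{unread} bits. We write $I$ and $J$ for the positions of the unread bits of $x$ and $y$. Each assignment to the read bits leaves a subfunction of the unread bits. The \emph{width} of a function at the cut is the number of distinct subfunctions.

The nodes at one level of a BDD or ZDD represent distinct subfunctions, and chain reduction never adds nodes \cite{bryant17}. The number of nonleaf nodes is therefore at most the sum of the widths. Conversely, evaluation of the read bits ends at a node below the cut, or inside a chain node spanning the cut, or with the constant zero. In the first two cases the node determines the subfunction. Every width is therefore at most $D_\pi(f)+1$. Hence it suffices to bound widths.

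We consider one output $M_{K-1}$ at a time. Define the \emph{phase}
\[
\phi=xy/2^K \bmod 1 .
\]
The output is 1 exactly when $\phi\in[1/2,1)$. We write $\|t\|$ for the distance from $t$ to the nearest integer, and $e(t)=e^{2\pi i t}$. An interval of bit positions is always an interval of integers.

\section{The Opposed Ordering}

Consider the cut of $\pi^*$ with $a$ unread bits in each operand. Its width is at most $2^{2n-2a}$. We show that for $a\le n/3$ it is $O(n2^{n+a})$. Reading one more bit at most doubles the width. Summing over all cuts and outputs then gives Equation \ref{eq:upper}.

Write $x=2^aX+u$ and $y=Y+2^{n-a}v$, where $u,v<2^a$ are unread and $X,Y<2^{n-a}$. Then
\[
xy=2^aXY+uY+\gamma_{uv},\qquad \gamma_{uv}=2^{n-a}uv+2^nXv .
\]
As in the upper bound for the middle bit \cite{amano,knuth}, we use the fact that the subfunction depends on only a few parameters.

Let $D=\max(1,2^{K-n})$, and fix $X\bmod D$. This fixes every $\gamma_{uv}\bmod 2^K$. Let $s=Y\bmod 2^K$ and $t=(2^aXY+1/2)\bmod 2^K$. The point $(s,t)$ lies on a cylinder, with $0\le s\le\min(2^{n-a},2^K)$ and $t\in\mathbb R/2^K\mathbb Z$. The subfunction is determined by the cell containing this point in the arrangement of curves
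\[
t+us+\gamma_{uv}\equiv 0\pmod{2^{K-1}} .
\]
Sweeping in the direction of $s$ shows that the number of cells is at most a constant times the number of curves plus the number of crossings. There are at most $2^{n-a}$ residues $X\bmod D$, and so there are $O(2^{n+a})$ curves in all. Curves with the same $u$ do not cross. We count the other crossings, over all residues, in three cases.

\begin{description}
\item[Case 1: $K\le n-a$.] All $\gamma_{uv}$ vanish modulo $2^K$. There are $O(2^a)$ distinct curves, and each pair crosses $O(2^a)$ times.

\item[Case 2: $n-a<K\le n$.] Only $v\bmod 2^{K-n+a}$ matters. There are $O(2^{2a+K-n})$ distinct curves, and each pair crosses $O(2^{n-K})$ times. The total is $O(2^{4a})$.

\item[Case 3: $K>n$.] Since $|u-u'|s\le 2^n$, the curves for $(u,v)$ and $(u',v')$ cross $O(1)$ times. They cross only if
\[
X(v-v')+(uv-u'v')/2^a
\]
is within 1 of a multiple of $D/2$.

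For $v\ne v'$, this holds for $O(\gcd(v-v',D))$ residues $X$. The average of this greatest common divisor is $O(n)$, giving $O(n2^{4a})$ crossings.

For $v=v'$ and $D\le 2^{a+2}$, there are only $O(2^{4a})$ choices of $u,u',v$ and the residue. For $v=v'$ and $D>2^{a+2}$, the condition forces $|u-u'|v\le 2^a$. This leaves $O(n2^{2a})$ triples for each residue, and $O(n2^{n+a})$ in all.
\end{description}

Since $4a\le n+a$ when $a\le n/3$, this completes the proof of Equation \ref{eq:upper}.

\section{Interactions and Frequencies}
\label{sect:fourier}

For the lower bounds, write $K=n+\theta$, with $0\le\theta\le n/2$. Fix an integer $r$, the \emph{resolution}, with $n/10\le r\le n$.

Bits $x_i$ and $y_j$ contribute $x_iy_j2^{i+j-K}$ to the phase. We say that they \emph{interact} if $K-r\le i+j<K$, that is, if $j$ lies in
\[
N(i)=[K-r-i,\;K-i).
\]
Otherwise their contribution is an integer or is less than $2^{-r}$. Two bits of the same operand never interact. A read bit is \emph{free} if it interacts with no unread bit, and $\Phi$ denotes the set of free bits.

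Our plan is as follows. If varying the unread bits spreads the phase evenly at scale $2^{-r}$, then the subfunction reveals the phase to about that precision. This exposes the read bits that are not free. The free bits merely shift the phase, and they are exposed as well, provided different values give different shifts. This section gives the estimates needed for these two conditions. The use of collisions to count subfunctions of multiplication goes back to Woelfel's argument by universal hashing \cite{woelfel}.

We use four standard facts.
\begin{description}
\item[Divisor bound \cite{hw}:] A nonzero integer of magnitude $2^{O(n)}$ has $2^{o(n)}$ divisors.

\item[Selberg polynomials {\cite[Ch.~1]{mont94}}:] The indicator of an arc $\Gamma$ of $\mathbb R/\mathbb Z$ lies between two real trigonometric polynomials of degree less than $2^r$, with constant terms $|\Gamma|\pm2^{-r}$. All of their coefficients have magnitude at most $|\Gamma|+2^{-r}$.

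\item[Large sieve \cite{mont78}:] Let $\Psi(s)=\sum_{0<h<2^r}b_he(hs)$, and divide the circle into $2^r$ equal arcs. The sum over these arcs of $\max|\Psi|^2$ is $O(2^r\sum_h|b_h|^2)$.

\item[Fej\'er weights:] For integers $W\ge1$ and $w$, let $\kappa_W(w)=\frac3W\bigl(\frac{\sin(\pi w/2W)}{\pi w/2W}\bigr)^2$. This is at least $1/W$ for $0\le w<W$, and it is $O(W/(W^2+w^2))$. By Poisson summation, $\sum_{w\in\mathbb Z}\kappa_W(w)e(\zeta w)$ is $O(1)$ and vanishes unless $\|\zeta\|<1/W$.
\end{description}

\subsection{Frequency Classes}

Divide the frequencies $0<h<2^r$ into at most $r^2$ \emph{classes}. For $0\le\nu<\lambda\le r$, class $(\nu,\lambda)$ consists of those $h=2^\nu h'$ with $h'$ odd and $2^{\lambda-1}\le h<2^\lambda$. Its \emph{length} is $\ell=\lambda-\nu$, so that $2^{\ell-1}\le h'<2^\ell$.

A position is \emph{visible} to the class if it lies in
\[
V=[\theta-\lambda,\;K-\nu).
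\]
In each operand, the invisible bits are the lowest $\theta-\lambda$ when $\lambda<\theta$, and the highest $\nu-\theta$ when $\nu>\theta$. Otherwise there are none. For a set $S$ of input bits, let $\vis(S)$ be the number that are visible. It follows from this description that
\begin{equation}
\vis(S)\ge \ell+|S|-r\qquad\text{if $\theta\le r$ and $S$ lies in one operand.} \label{eq:single}
\end{equation}

Let $G(h)$ count the integers $d$ such that $\|hd/2^K\|<2^{1-n}$ and $d$ is a difference of two $n$-bit numbers whose nonzero digits are all visible. Note that $G(h)\ge1$.

Call a number \emph{uniform on $P$} if its digits at the positions in $P\subseteq[0,n)$ are independent fair bits and its other digits are zero. If $u$ is uniform on $P$, then conditioning on its invisible digits gives, for every real $\zeta$,
\begin{equation}
\Pr\bigl[\,\|hu/2^K-\zeta\|<2^{-n}\bigr]\le G(h)\,2^{-|P\cap V|}. \label{eq:G}
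\end{equation}

\begin{lemma}\label{lem:G}
The sum of $G(h)^2$ over a class is at most $2^{\ell+o(n)}$.
\end{lemma}

\begin{proof}
If $\nu\ge\theta$, then $|d|<2^{K-\nu}$ and $h'd\equiv0,\pm1\pmod{2^{K-\nu}}$. If $\lambda\le\theta$, then the numbers $hd/2^K$ lie in $(-1,1)$ and are at least $2^{-n-1}$ apart. In both cases $G(h)=O(1)$.

Suppose $\nu<\theta<\lambda$. Each $d$ counted by $G(h)$ gives a distinct pair of integers $(s,t)$ with
\[
h'd=s2^{K-\nu}+t,\qquad |s|\le2^{\lambda-\theta+1},\qquad |t|\le2^{\theta-\nu+1}.
\]
These pairs lie in the lattice defined by $h'\mid s2^{K-\nu}+t$. The determinant of any two of them is a multiple of $h'$ of magnitude at most $16h'$. They therefore lie on $O(1)$ parallel lines.

Let $Z\ge4$, and suppose that $G(h)$ exceeds a sufficiently large constant times $Z$. Two close points on one of the lines then give a nonzero lattice vector with $|s|\le2^{\lambda-\theta+1}/Z$ and $|t|\le2^{\theta-\nu+1}/Z$. Both bounds are less than the odd number $h'$, and so neither coordinate can be zero. There are $O(2^\ell/Z^2)$ such vectors. For each one, the nonzero integer $s2^{K-\nu}+t$ has $2^{o(n)}$ divisors $h'$. Hence at most $2^{\ell+o(n)}/Z^2$ frequencies have $G(h)$ this large. Summing over the $O(n)$ relevant powers of two $Z$ proves the lemma.
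\end{proof}

\subsection{Collisions}

For a set $S$ of bits, choose a uniform input, and then choose the bits in $S$ again, independently. Let $\col(S)$ be the probability that the two phases are within $2^{-r}$ of each other. Define the \emph{defect} $\dfc(S)$ to be the maximum of zero and of $\ell-\vis(S)$ over all classes.

Call $S$ \emph{regular} if, in each operand, the bits of $S$ that interact with another bit of $S$ occupy $O(1)$ intervals. A set within one operand is regular.

The set $\Phi$ is also regular. No unread bit interacts with $\Phi$. The positions in question are therefore exactly those that interact with $\Phi$ and do not interact with an unread bit. Each of these two conditions defines $O(1)$ intervals, since a union of intervals $N(i)$ has $O(n/r)$ components.

\begin{lemma}\label{lem:col}
If $S$ is regular, then $\col(S)\le2^{\dfc(S)-r+o(n)}$.
\end{lemma}

\begin{proof}
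Let $P$ and $Q$ be the positions of $S$ in $x$ and $y$. Let $P_1\subseteq P$ and $Q_1\subseteq Q$ be those that interact with $S$. The two products differ by
\[
xy-x'y'=x\,(y-y')+y'\,(x-x').
\]
In the factor $x$, replace the digits on $P\setminus P_1$ by fresh random digits. In the factor $y'$, do the same on $Q\setminus Q_1$. Leave the two differences unchanged. This alters the phase difference by at most $2n^22^{-r}$.

On a maximal interval of $P_1$, of length $k$, the digits of $x$ and $x'$ form numbers $u,u'\in[0,2^k)$. The distribution of $(u,u-u')$ is at most twice the uniform distribution on $[0,2^k)\times[-2^k,2^k)$. The same argument applies to $y'$ and $y-y'$ on $Q_1$. There are $O(1)$ such intervals, and so
\[
\col(S)\le O(1)\cdot\Pr\bigl[\,\|(x\Delta_y+y\Delta_x)/2^K\|\le3n^22^{-r}\bigr].
\]
Here $x,y,\Delta_x,\Delta_y$ are independent, and $x$ and $y$ are uniform $n$-bit numbers. Each of $\Delta_x$ and $\Delta_y$ is the sum of a number uniform on $P$ or $Q$, respectively, and an independent integer.

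Replace the indicator of this event by its upper Selberg polynomial, which is nonnegative. Then replace the distributions of $x$ and $y$ by the larger weights $\kappa_{2^n}$. This gives
\[
\col(S)\le O(n^22^{-r})\Bigl(1+\sum_{0<h<2^r}\Pr\bigl[\|h\Delta_x/2^K\|<2^{-n}\bigr]\,\Pr\bigl[\|h\Delta_y/2^K\|<2^{-n}\bigr]\Bigr).
\]
By Equation \ref{eq:G}, the term for $h$ is at most $G(h)^22^{-\vis(S)}$. Lemma \ref{lem:G} completes the proof.
\end{proof}

\subsection{Cancellation}

For a set $T$ of bits, define
\[
F_h(T)=\sup_{\xi,\eta\in\mathbb R}\;\E_{\text{bits not in }T}\;\Bigl|\E_{\text{bits in }T}e\bigl(h(x+\xi)(y+\eta)/2^K\bigr)\Bigr|^2 .
\]
The offsets $\xi$ and $\eta$ serve only to support an induction. We have $F_h(T)\le1$. By convexity, $F_h(T)\le F_h(T')$ whenever $T'\subseteq T$.

A \emph{gap} for $T$ is a pair of bits $x_p,y_q$ that interact with each other, but neither of which interacts with a bit of $T$. Call $T$ \emph{admissible} for a class if it lies in one operand, or if it has a gap and $\ell\ge\sqrt n$. Subsets of admissible sets are admissible.

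\begin{lemma}\label{lem:F}
If $T$ is admissible for a class, then the sum of $F_h(T)$ over the class is at most $2^{\ell-\vis(T)+o(n)}$.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the positions of $T$ in $x$ and $y$, and write $F_h(P,Q)$ for $F_h(T)$.

Suppose first that $T$ lies in one operand, say $Q=\emptyset$. Weight $y$ by $\kappa_{2^n}$ and expand the square. This bounds $F_h(T)$ by a constant times $\Pr[\|h(u-u')/2^K\|<2^{-n}]$, where $u,u'$ are independent and uniform on $P$. Equation \ref{eq:G} and Lemma \ref{lem:G} give the result.

Now suppose that $T$ has a gap. We remove its visible bits in steps, starting from the gap and alternating between the operands. For a nonempty interval $L=[l_0,l_1)\subseteq[0,n)$, let
\[
R(L)=[K-\lambda-l_1,\;K-\nu-l_0).
\]
This is a subinterval of $V$ of length $|L|+\ell$.

\medskip\noindent\emph{One step.} Suppose that $L$ is disjoint from $Q$, and that $R(L)$ contains $\ell$ consecutive integers not in $P$. Let $P_0=P\cap R(L)$. We claim that, with an absolute constant,
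\begin{equation}
F_h(P,Q)\le O(1)\cdot2^{-|P_0|}\,F_h(P\setminus P_0,Q). \label{eq:step}
\end{equation}

Let $W=2^{|L|}$, and let $w\in[0,W)$ be the number formed by the digits of $y$ on $L$. Fix $\xi$, $\eta$, and all other bits not in $T$. For each $u$ with digits on $P_0$, let $g_u(w)$ be the average of the exponential over the bits in $P\setminus P_0$ and $Q$. Its formula defines $g_u(w)$ for every integer $w$.

The function $g_u$ is a combination of exponentials in $w$ with frequencies $h2^{l_0}(x+\xi)/2^K$. The digits of $x$ above $R(L)$ add an integer to this frequency. Those below $R(L)$ add less than $1/W$ in total. Thus $g_u$ and $g_{u'}$ are orthogonal with respect to $\kappa_W$ unless
\begin{equation}
\|h2^{l_0}(u-u')/2^K\|<2/W. \label{eq:close}
\end{equation}

Since $\ell$ consecutive positions of $R(L)$ are missing from $P_0$, there is a fixed $k$ with $0\le k\le|L|$ such that every difference can be written as
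\[
u-u'=2^{K-\lambda-l_1}(d_0+2^{k+\ell}d_1),\qquad |d_0|<2^k,\qquad |d_1|<2^{|L|-k},
\]
for integers $d_0,d_1$. Equation \ref{eq:close} says that $h'(d_0+2^{k+\ell}d_1)$ is within $2^{\ell+1}$ of a multiple of $2^{|L|+\ell}$. In particular, $h'd_0$ is within $2^{\ell+1}$ of one of $0,\pm2^{k+\ell}$. As $h'\ge2^{\ell-1}$, this leaves $O(1)$ values of $d_0$. Each leaves $O(1)$ values of $h'd_1\bmod2^{|L|-k}$, and hence of $d_1$, because $h'$ is odd.

Each $g_u$ is therefore orthogonal to all but $O(1)$ others, and
\[
\E_{0\le w<W}\Bigl|\E_u g_u(w)\Bigr|^2\le O(1)\cdot2^{-|P_0|}\,\E_u\sum_{w\in\mathbb Z}\kappa_W(w)\,|g_u(w)|^2 .
\]
Divide the last sum into blocks $[tW,(t+1)W)$, on which $\kappa_W=O(1/(W(1+t^2)))$. The translation by $tW$ can be absorbed into $\eta$. Averaging over the bits that were fixed proves Equation \ref{eq:step}. The same claim holds with the operands exchanged.

\medskip\noindent\emph{Iteration.} Let $x_p,y_q$ be the gap, so that $Q\cap N(p)=P\cap N(q)=\emptyset$. Define
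\[
L_0=N(p)\cap[0,n),\qquad L_{t+1}=R(L_t)\cap[0,n).
\]
Step $t$ applies the claim to $L_t$, taken as positions of $y$ for even $t$ and of $x$ for odd $t$. For $t\ge1$, the preceding step has removed all bits of that operand from $L_t$. It remains to find the $\ell$ missing positions.

For $t=0$, we have $q\in L_0$, and $R(\{q\})$ contains $\ell$ consecutive integers of $N(q)$.

For $t=1$, note that $R(L_0)=V\cap[p-\lambda,\,p+r-\nu)$. Thus $L_1$ contains the element $p'$ of $V$ nearest to $p$. If $p'=p$, then $R(\{p'\})$ contains $\ell$ consecutive integers of $N(p)$. Otherwise $p'$ is an endpoint of $V$, and $R(\{p'\})$ contains $\ell$ consecutive integers outside $[0,n)$.

All later $L_t$ are nonempty, since $R(\{i\})$ meets $[0,n)$ for each $i\in V$. Direct calculation shows that $R(L_t)$ is obtained by extending $L_{t-1}$ by $\ell$ positions on each side and intersecting with $V$. For $t\ge2$, choose $\ell$ consecutive integers of $R(L_{t-2})$ that include a point of $L_{t-1}$. They lie in $R(L_t)$, and step $t-2$ has removed all bits from them.

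Every step is therefore valid. The intervals grow by $\ell$ on each side in every two steps, until they cover $V\cap[0,n)$. After $O(n/\ell)=O(\sqrt n)$ steps, all visible bits have been removed. Hence $F_h(T)\le2^{-\vis(T)+O(\sqrt n)}$ for each of the at most $2^\ell$ frequencies in the class.
\end{proof}

\section{Decoding a Subfunction}

We can now reduce a lower bound on the width to two counts of visible bits.

\begin{lemma}\label{lem:decode}
Fix $\varepsilon>0$. Suppose that, for a cut and for some $\theta$ and $r$ as in Section \ref{sect:fourier}, the following conditions hold up to additive terms $O(1)$.
\begin{description}
\item[(A)] $\dfc(\Phi)\le r-|\Phi|$.
\item[(B)] There are a set $T$ of unread bits and a regular set $S$, disjoint from $T$ and not interacting with it, such that every class has an admissible $T'\subseteq T$ with
\[
\vis(T')\ge\ell+\min(\ell,\dfc(S))+\varepsilon n .
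\]
\end{description}
Then the width of $M_{K-1}$ at the cut is at least $2^{2n-|I|-|J|-o(n)}$.
\end{lemma}

\begin{proof}
Let $c=\lceil\sqrt n\rceil$ and $\rho=2^{3c-r}$. A \emph{test} consists of a subcube and an arc $\Gamma$. The subcube fixes at most $2c+1$ unread bits. The arc is $[-\rho,0)$, or $[0,\rho)$, or one of $2^{2c}$ equal arcs that partition the circle. There are $2^{o(n)}$ tests. An assignment to the read bits is \emph{good} if, for every test, the fraction of the subcube with phase in $\Gamma$ is $(1\pm2^{-2c})|\Gamma|$.

\medskip\noindent\emph{Step 1: Most assignments are good.} Fix a test, and delete its fixed bits from $T$ and from each $T'$. This changes (B) by $o(n)$. Write an input as $(z,w,\tau)$, where $w$ assigns $S$, $\tau$ assigns $T$, and $z$ assigns the rest. Let $w'$ and $\tau'$ be independent uniform copies of $w$ and $\tau$. Since $S$ and $T$ do not interact, $\phi(z,w,\tau)$ is within $n^22^{-r}$ of
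\[
\phi(z,w',\tau)+s,\qquad\text{where } s=\phi(z,w,\tau')-\phi(z,w',\tau').
\]
Let $a_h=\E_\tau e(h\phi(z,w',\tau))$. This does not depend on $w$, and $\E|a_h|^2\le F_h(T)$.

Enlarge and shrink $\Gamma$ by $n^22^{-r}$ at each end, and apply the upper and lower Selberg polynomials. The relative error of $\Pr_\tau[\phi(z,w,\tau)\in\Gamma]$ from $|\Gamma|$ is then at most $O(n^22^{-3c})$ plus a sum of $O(r^2)$ terms $|\Psi(s)|$. Each has the form
\[
\Psi(s)=\sum_{h\text{ in one class}}b_ha_he(hs),
\]
with fixed coefficients $|b_h|\le2$.

We bound such a term in two ways. By the Cauchy--Schwarz inequality, $|\Psi(s)|^2=O(2^\ell\sum_h|a_h|^2)$. Alternatively, fix $z,w',\tau'$, and let $p_k$ be the probability over $w$ that $s$ lies in the $k$th of $2^r$ equal arcs. The Cauchy--Schwarz inequality and the large sieve give
\[
\E_w|\Psi(s)|\le O(1)\cdot\Bigl(\sum_kp_k^2\Bigr)^{1/2}\Bigl(2^r\sum_h|a_h|^2\Bigr)^{1/2}.
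\]
The mean of $\sum_kp_k^2$ is at most $\col(S)$. Taking expectations and using Lemmas \ref{lem:col} and \ref{lem:F}, we obtain
\[
\bigl(\E|\Psi(s)|\bigr)^2\le2^{\min(\ell,\dfc(S))+\ell-\vis(T')+o(n)}\le2^{-\varepsilon n+o(n)} .
\]

The fraction measured by the test is an average of the probabilities $\Pr_\tau[\phi\in\Gamma]$. Conditioning on the fixed bits of the subcube increases the mean of $|\Psi(s)|$ by a factor of at most $2^{2c+1}$. The other error term, $O(n^22^{-3c})$, is not random and is $o(2^{-2c})$. By Markov's inequality, the test fails with probability at most $2^{-\varepsilon n/2+o(n)}$. A union bound shows that at least half of the assignments are good, for large $n$.

\medskip\noindent\emph{Step 2: Coarse decoding.} Let $X$ and $Y$ be the contributions of the read bits to $x$ and $y$. The \emph{slope} of an unread bit $y_j$ is $2^jX/2^K\bmod1$, and that of an unread bit $x_i$ is $2^iY/2^K\bmod1$.

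Let $\alpha$ be the slope of $y_j$. Consider the subcube where $y_j=0$ and every unread $x_i$ with $K-2c\le i+j<K$ is zero. On this subcube, setting $y_j$ to 1 adds $\alpha$ to the phase, up to an error of $2^{-2c}$. For a good assignment, the output changes on a fraction $2\|\alpha\|+O(2^{-2c})$ of the subcube. The subfunction thus determines $\|\alpha\|$ to within $O(2^{-2c})$. The same holds for unread bits of $x$.

Divide each operand into blocks of $c$ consecutive positions. For the lowest unread bit of each block that has one, record which of $[0,1/2)$ and $[1/2,1)$ contains its slope. Record also the first $c$ binary digits of $XY/2^K\bmod1$. Call this record the \emph{tag} of the assignment. There are $2^{O(\sqrt n)}$ tags. Every slope in a block is a multiple of the lowest one, by a factor less than $2^c$. The subfunction and tag therefore determine every slope, and $XY/2^K\bmod1$, to within $O(2^{-c})$.

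\medskip\noindent\emph{Step 3: Fine decoding.} Take two good assignments with the same subfunction and tag. Let $\phi(\omega)$ and $\phi'(\omega)$ be their phases when the unread bits have values $\omega$. The products of two unread bits cancel in the difference. Hence, modulo 1,
\[
\phi'(\omega)-\phi(\omega)=\delta(\omega)=\delta_0+\sum_t\delta_t\omega_t ,
\]
where the $\delta_t$ are the differences of the slopes. By Step 2, we can choose real representatives such that $\Delta=|\delta_0|+\sum_t|\delta_t|=O(n2^{-c})$.

The two outputs agree for every $\omega$. Thus $\delta(\omega)<\rho$ whenever $\phi(\omega)\in[-\rho,0)$, and $\delta(\omega)>-\rho$ whenever $\phi(\omega)\in[0,\rho)$. Average each of these inequalities over the points in its arc that have $\omega_t=\beta$. Since the assignment is good, every other unread bit has mean $1/2+O(2^{-2c})$ on those points. For each $t$ and each $\beta\in\{0,1\}$, we get
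\[
\Bigl|\delta_0+\beta\delta_t+\tfrac12\sum_{t'\ne t}\delta_{t'}\Bigr|\le\rho+O(2^{-2c}\Delta).
\]
Subtracting the two cases gives $|\delta_t|\le2\rho+O(2^{-2c}\Delta)$. Substituting back bounds $|\delta_0|$, and we obtain $\Delta=O(n\rho+n2^{-2c}\Delta)$. Hence $\Delta=O(n\rho)=2^{-r+O(c)}$.

\medskip\noindent\emph{Step 4: Counting.} Fix a value $\omega^*$ of the unread bits. The \emph{signature} of an assignment consists of its read bits that are not free, together with $\lfloor2^r\phi(\omega^*)\rfloor$.

The digits of $X$ on $N(j)$ are the first $r$ binary digits of the slope of $y_j$. Some $O(1)$ of the intervals $N(j)$, for $j\in J$, cover their union. The same holds for $Y$. By Step 3, the good assignments with a given subfunction and tag therefore have only $2^{O(c)}$ signatures.

Let $n'=2n-|I|-|J|$ be the number of read bits. On average over $\omega^*$, two independent uniform assignments have the same signature with probability at most $2^{-(n'-|\Phi|)}\col(\Phi)$. By (A) and Lemma \ref{lem:col}, this is at most $2^{-n'+o(n)}$. Choose $\omega^*$ that attains this bound. The good assignments have probability at least $1/2$, and so, by the Cauchy--Schwarz inequality, they have at least $2^{n'-o(n)}$ signatures. Each subfunction accounts for only $2^{o(n)}$ of them.
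\end{proof}

\section{Size Lower Bounds}

\subsection{Arbitrary Orderings}

First, consider Equation \ref{eq:lower}. Let $K=\lfloor11n/9\rfloor+1$, and fix $0<\varepsilon<1/100$. In this subsection, numerical sizes are given in units of $n$, so that $\theta=2/9$. We omit errors of $O(1)$ bit positions. Every inequality below either has a margin proportional to $\varepsilon n$ or is needed only up to such an error.

Given any ordering, take the cut for which $a=|I|$ and $b=|J|$ satisfy
\[
a+b=2/3+6\varepsilon .
\]
Let $m=\max(a,b)$, so that $m\ge1/3+3\varepsilon$. We find a resolution for which (A) and (B) hold. Lemma \ref{lem:decode} then gives width $2^{(4/3-6\varepsilon)n-o(n)}$, uniformly over all orderings. Since $\varepsilon$ is arbitrary, Equation \ref{eq:lower} follows.

\subsubsection*{Counting Free Bits}

Let $r>\theta$. A position of $x$ is \emph{clear} if it interacts with no position in $J$. Let $A$ be the set of clear positions of $x$, and define $B$ for $y$ in the same way. The number of free bits is $\sigma=\sigma_x+\sigma_y$, where $\sigma_x=|A\setminus I|$ and $\sigma_y=|B\setminus J|$.

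Suppose $J\ne\emptyset$. Call $i\in A$ \emph{high} if $i+j\ge K$ for all $j\in J$, \emph{low} if $i+j<K-r$ for all $j\in J$, and \emph{inner} otherwise. With brackets indicating whether $A$ has a position of each type,
\begin{equation}
|A|\le1-b-\theta\,[\text{high}]-(r-\theta)\,[\text{low}]-r\,[\text{inner}]. \label{eq:clear}
\end{equation}
To see this, consider the union of the intervals $N(j)$ for $j\in J$. It has size at least $b+r$, and at least $b+2r$ if an inner position splits it. At most $\theta$ of it lies above $[0,n)$, and none does if there is a high position. At most $r-\theta$ lies below $[0,n)$, and none does if there is a low position. Equation \ref{eq:clear} also holds with any nonempty set of positions, of either operand, in place of $J$. In particular, $\sigma_x$ and $\sigma_y$ are each at most $1-m$.

Let $i_0=\min I$ and $j_0=\min J$, taking position $n$ for an empty set. Define $A^+=[K-j_0,n)\setminus I$ and $B^+=[K-i_0,n)\setminus J$. These sets contain every free bit that is high, and every free bit at a position $K-r$ or above. We claim that
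\begin{equation}
|A^+|+|B^+|\le2\theta\qquad\text{if both sets are nonempty.} \label{eq:high}
\end{equation}
Let $s=i_0+j_0$, so that $s\le2-a-b\le4/3$. The two intervals have total length $s-2\theta$. At most $2\max(K-s,0)$ unread bits lie outside them. If $s\ge K$, the count is therefore at most $s-2\theta-2/3\le2/9$. If $s<K$, it is at most both $s-2\theta$ and $2K-s-2\theta-2/3$. The average of these two bounds is $4/9=2\theta$.

\subsubsection*{Choosing the Resolution}

At $r=2/3$ we have $\sigma\le2/3$. If one of $a,b,\sigma_x,\sigma_y$ is zero, this follows from $\sigma_x,\sigma_y\le1-m$. Otherwise, if all clear positions are high, it follows from Equation \ref{eq:high}. In the remaining case, Equation \ref{eq:clear} subtracts at least $r-\theta$ for one operand and at least $\theta$ for the other. Then $\sigma\le2-a-b-r\le2/3$.

Now choose the least resolution $r>\theta$ with $r\ge\max(\sigma,\theta+\sigma/2)$. Then $r\le2/3$. Changing the resolution by one position changes the number of free bits by $O(1)$, since the clear positions form $O(1)$ intervals. Thus, writing $H=\max(r,2\theta)$,
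\begin{equation}
r=\max(\sigma,\;\theta+\sigma/2),\qquad r-\sigma=H-r. \label{eq:r}
\end{equation}
In particular, $\sigma=r$ whenever $r\ge4/9$.

\subsubsection*{Condition (A)}

We must show that $\ell-\vis(\Phi)\le r-\sigma$ for every class. If $\lambda<\theta$, then $\vis(\Phi)\ge\max(0,\sigma-2(\theta-\lambda))$, and so
\[
\ell-\vis(\Phi)\le\min(\lambda,\;2\theta-\lambda-\sigma)\le\theta-\sigma/2\le r-\sigma .
\]

If $\lambda\ge\theta$, it suffices to show that at most $\nu$ free bits are invisible, because $\ell\le r-\nu$. There are none unless $\nu>\theta$. In that case they lie in $A^+$ and $B^+$, and each operand has at most $\nu-\theta$ of them. If both operands have some, Equation \ref{eq:high} bounds their number by $\min(2(\nu-\theta),2\theta)\le\nu$.

\subsubsection*{Condition (B)}

Suppose first that $r\le\min(m-\varepsilon,4/9)$. Let $T$ consist of $r+\varepsilon$ unread bits of one operand, and let $S$ consist of $r$ other bits of the same operand. Equation \ref{eq:single} gives $\dfc(S)=0$ and $\vis(T)\ge\ell+\varepsilon$, as required.

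From now on, $r>\min(m-\varepsilon,4/9)>1/3$. Let $T$ be the set of all unread bits, and let $S=\Phi$. By (A) and Equation \ref{eq:r}, $\dfc(S)\le H-r$.

We first find a set $T_0\subseteq T$, of size at least $H+\varepsilon$, that lies in one operand or has a gap. This is immediate if $m\ge H+\varepsilon$. Assume $m<H+\varepsilon$, so that $I$ and $J$ are both nonempty. By Equation \ref{eq:r} there are free bits, and by symmetry we can assume $A\ne\emptyset$.

Take any $p\in A$ and any position $q$ of $y$ that interacts with it. Deleting the bits at positions $I\cap N(q)$ from $T$ leaves a set with the gap $x_p,y_q$. Call $|I\cap N(q)|$ the \emph{cost}. The following choices are available.
\begin{center}
\begin{tabular}{|l|l|l|c|}
\hline
$A$ contains & $p$ & $q$ & Cost at most\\
\hline
a high position & highest position & lowest position & $r-\theta$\\
a low position & lowest position & highest position & $\theta$\\
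an inner position & that position & an end of $N(p)$ & $a/2$\\
\hline
\end{tabular}
\end{center}
In the first row, $N(q)$ covers the highest $r-\theta$ positions of $x$. In the second, it covers the lowest $\theta$. In the third, the two ends of $N(p)$ give intervals $N(q)$ that share only $p$, and we take the cheaper one.

If $r\le4/9$, each cost is at most $2/9+\varepsilon/2$. This leaves more than $H+\varepsilon=4/9+\varepsilon$ bits.

Suppose $r>4/9$, so that $H=\sigma=r$. It suffices to achieve cost at most $2/3-r$. If a position of $A$ interacts with one of $B$, that pair has cost zero. Otherwise, no position of $J\cup B$ interacts with $A$. Equation \ref{eq:clear}, with $A$ in place of $J$, gives $b+\sigma_y\le1-|A|-\theta$. That is,
\begin{equation}
b+\sigma+|I\cap A|\le7/9. \label{eq:dust}
\end{equation}
If $B$ were nonempty, we would also have $a+\sigma\le7/9$. Adding the two would give $\sigma\le4/9-3\varepsilon$, which is false. Hence $B=\emptyset$ and $r=\sigma_x\le1-a$. It follows that $b\ge1/9+6\varepsilon$, and Equation \ref{eq:dust} gives $|I\cap A|\le2/3-r$.

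If $A$ had an inner position, or both a high and a low one, Equation \ref{eq:clear} would give $r\le1-b-r$, and hence $b<1/9$. So $A$ is an interval of length at least $r$ at one end of the operand. With the choice from the first or second row, all deleted bits lie in $I\cap A$. The cost is thus at most $2/3-r$. This completes the construction of $T_0$.

It remains to choose $T'$ for each class. There are three cases.
\begin{description}
\item[Case 1:] $\nu\le2\theta$, and the class has length at least $\sqrt n$ positions. Take $T'=T_0$. If $\lambda<\theta$, then
\[
\vis(T')\ge H+\varepsilon-2(\theta-\lambda)\ge2\ell+\varepsilon .
\]
Otherwise at most $2\max(\nu-\theta,0)\le\nu$ bits are invisible, and
\[
\vis(T')\ge H+\varepsilon-\nu\ge\ell+(H-r)+\varepsilon .
\]

\item[Case 2:] $\nu\le2\theta$, and the class is shorter. Take the larger of $I$ and $J$. It has at least $m-\theta>1/9$ visible bits, which exceeds $2\ell+\varepsilon$ for large $n$.

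\item[Case 3:] $\nu>2\theta$. Here $r>4/9$, and so $\sigma=r$ and $\dfc(S)=0$. Also $\ell\le r-\nu\le2/9$. If $m\ge r-\theta+\varepsilon$, the larger of $I$ and $J$ has at least $m-(\nu-\theta)\ge\ell+\varepsilon$ visible bits.

Otherwise $r>5/9+2\varepsilon$, and both $a$ and $b$ lie between $2/9+5\varepsilon$ and $1/2$. We show that one of $I$ and $J$ lies entirely below position $K-r$. All of that set is then visible, and it serves as $T'$.

If neither does, then no clear position is low. Equation \ref{eq:clear} gives $\sigma_x\le1-b-\theta<5/9$, and likewise $\sigma_y\le1-a-\theta<5/9$. Since $\sigma=r$, both are positive. If all clear positions are high, Equation \ref{eq:high} gives $\sigma\le4/9$. If one is inner, Equation \ref{eq:clear} gives $\sigma\le2-a-b-\theta-r<5/9$. Either conclusion contradicts $\sigma=r$.
\end{description}

This establishes (B) and completes the proof of Equation \ref{eq:lower}.

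\subsection{Conventional Orderings}

Second, consider Equation \ref{eq:sep}. We again count in bit positions, and we fix a small $\varepsilon>0$. Suppose that $x$ is read first. Take the cut with $I=\emptyset$ and $|J|=b=\lceil(1/2+2\varepsilon)n\rceil$. Let $\theta=\min J$ and $r=n-b+1$, so that $\theta<r$.

Consecutive elements of $J$ differ by at most $r$, and $\max J-\min J\ge b-1$. The intervals $N(j)$ therefore cover $[0,n)$, and $\Phi$ consists of the $r-1$ read bits of $y$. By Equation \ref{eq:single}, $\dfc(\Phi)\le1$, and at least $\ell+b-r$ unread bits are visible to every class. Conditions (A) and (B) hold with $S=\Phi$ and with $T$ the set of unread bits. The width is at least $2^{(3/2-2\varepsilon)n-o(n)}$.

Finally, consider Equation \ref{eq:int}. Take the cut with $a=\lceil(1/5+\varepsilon)n\rceil$ unread bits in each operand, and let $r=\lceil(2n-4a)/3\rceil$. The remaining parameters are as follows.
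\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
Ordering & $I=J$ & $\theta$ & Free positions & Gap $p=q$\\
\hline
Ascending & $[n-a,n)$ & $r-1$ & $[r+a-1,\,n-a)$ & $\lfloor0.65n\rfloor$\\
Descending & $[0,a)$ & $0$ & $[a,\,n-r-a+1)$ & $\lfloor0.35n\rfloor$\\
\hline
\end{tabular}
\end{center}
In both rows, $|\Phi|=r+O(1)$, and all free and unread bits are visible to every class. Hence $\dfc(\Phi)=O(1)$, and (A) holds. For (B), let $S=\Phi$, and let $T$ be the set of unread bits. When $\ell\ge\sqrt n$, take $T'=T$, which has $2a\ge r+2\varepsilon n$ bits. Otherwise take the unread bits of $x$. The width is at least $2^{(8/5-2\varepsilon)n-o(n)}$.

\subsection{Observations}

The lower bounds count the subfunctions of one output at one cut. They are therefore unaffected by sharing nodes among outputs, and complement edges can save at most a factor of two. They also apply to any other reduction rule under which a node or edge at the cut determines the subfunction.

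Asymptotically, the opposed ordering costs a factor of $2^{4/3}\approx2.52$ per bit of word size. Reading one operand first costs at least $2^{3/2}\approx2.83$, and interleaving in a common direction costs at least $2^{8/5}\approx3.03$.

\section{Further Work}

Our results are asymptotic, and we have not run experiments. At $n=16$, the ratio of $2^{3n/2}$ to $2^{4n/3}$ is only about six. Lower-order factors could therefore decide which ordering is best for c6288, and it would be useful to measure the word size at which the opposed ordering takes the lead.

We have not determined the factor $2^{o(n)}$ between Equations \ref{eq:upper} and \ref{eq:lower}, nor the optimal exponent of every individual output. Our lower bound also relies on a cut that is common to all paths, and so it does not apply to free BDDs, where different paths may read the variables in different orders.

\begin{thebibliography}{99}

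\bibitem{amano} K. Amano and A. Maruoka. Better upper bounds on the QOBDD size of integer multiplication. \emph{Discrete Applied Mathematics}, 155:1224--1232, 2007.

\bibitem{bollig} B. Bollig. On the OBDD complexity of the most significant bit of integer multiplication. ECCC report TR08-056, 2008.

\bibitem{bk} B. Bollig and J. Klump. New results on the most significant bit of integer multiplication. In \emph{Algorithms and Computation (ISAAC)}, 2008.

\bibitem{bryant86} R. E. Bryant. Graph-based algorithms for Boolean function manipulation. \emph{IEEE Transactions on Computers}, 35(8):677--691, 1986.

\bibitem{bryant91} R. E. Bryant. On the complexity of VLSI implementations and graph representations of Boolean functions with application to integer multiplication. \emph{IEEE Transactions on Computers}, 40(2):205--213, 1991.

\bibitem{bryant17} R. E. Bryant. Chain reduction for binary and zero-suppressed decision diagrams. arXiv:1710.06500, 2017.

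\bibitem{hw} G. H. Hardy and E. M. Wright. \emph{An Introduction to the Theory of Numbers}, Chapter 18. Oxford University Press, fifth edition, 1979.

\bibitem{knuth} D. E. Knuth. \emph{The Art of Computer Programming}, Volume 4A, Section 7.1.4. Addison-Wesley, 2011.

\bibitem{minato} S. Minato. Zero-suppressed BDDs for set manipulation in combinatorial problems. In \emph{Design Automation Conference}, 1993.

\bibitem{mont78} H. L. Montgomery. The analytic principle of the large sieve. \emph{Bulletin of the American Mathematical Society}, 84:547--567, 1978.

\bibitem{mont94} H. L. Montgomery. \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}. American Mathematical Society, 1994.

\bibitem{qin} T. Qin. Upper and lower bounds on the OBDD-width of a special integer multiplication. arXiv:2608.30664, 2026.

\bibitem{ww} I. Wegener and P. Woelfel. New results on the complexity of the middle bit of multiplication. ECCC report TR04-107, 2004.

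\bibitem{woelfel} P. Woelfel. Bounds on the OBDD-size of integer multiplication via universal hashing. \emph{Journal of Computer and System Sciences}, 71(4):520--534, 2005.

\end{thebibliography}

\end{document}
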